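\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}

\title[The question of Gol'dberg and Ostrovskii]{An elementary answer to the question of Gol'dberg and Ostrovskii on solutions of completely regular growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M10, 34M03, 30D15}
\keywords{Entire function, linear differential equation, completely regular growth, lower order}

\begin{document}

\begin{abstract}
Bergweiler has shown that completely regular growth need not pass from the coefficients of a linear differential equation to its entire solutions of finite order. We prove his theorems using nothing beyond Hadamard's theory of entire functions. We also obtain a counterexample in closed form by splitting the product expansion of $e^z-1$ into two factors.
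\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be an entire function of order $\rho\in(0,\infty)$. Following Levin and Pfluger, one says that $f$ has \emph{completely regular growth} if, for some real $2\pi$-periodic function $h\not\equiv0$, called the \emph{indicator},
\begin{equation}\label{crg}
\log|f(re^{i\theta})|=(h(\theta)+o(1))\,r^\rho\quad\text{as } r\to\infty.
\end{equation}
Here one may disregard the points of a sequence of disks whose centers $c_j$ and radii $\delta_j$ satisfy $\sum_{|c_j|\le r}\delta_j=o(r)$. The standard reference is~\cite{Levin}. The lower order of such a function equals its order, and this remains so if proximate orders are admitted in~\eqref{crg}.

Consider the equation
\begin{equation}\label{lde}
f^{(n)}+a_{n-1}f^{(n-1)}+\dots+a_0f=0.
\end{equation}
For polynomial coefficients, its transcendental solutions have completely regular growth by results of Petrenko~\cite{Petrenko} and Steinmetz~\cite{Steinmetz}. For arbitrary entire coefficients there is no such restriction: Gol'dberg~\cite[p.~300]{Havin} observed that any entire function whose zeros have multiplicity less than $n$ can occur as a solution. The question of Gol'dberg and Ostrovskii~\cite[p.~300]{Havin} is whether completely regular growth of the coefficients is inherited by the transcendental solutions of finite order. For exponential polynomial coefficients see Li~\cite{Li}, and for an analogue concerning difference equations see~\cite{XLL}.

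Bergweiler~\cite{Bergweiler} gave a negative answer by proving two theorems, for which we offer simpler proofs. He stated the first one for canonical products of order $\sigma<1$. Our argument does not need this restriction.

\begin{theorem}\label{thm1}
Let $f$ be a transcendental entire function of finite order $\sigma$ with $f(0)\neq0$. Assume that its zeros $z_k$ are simple and that
\begin{equation}\label{hyp}
C:=\sup_k\left|\frac{f''(z_k)}{f'(z_k)^2}\right|<\infty.
\end{equation}
Then $f$ solves an equation
\begin{equation}\label{eq0}
f''+A_0f'+B_0f=0
\end{equation}
with entire coefficients of order at most $\sigma$. For every $\rho>\sigma$ it also solves an equation
\begin{equation}\label{eq1}
f''+Af'+Bf=0
\end{equation}
with entire coefficients of order $\rho$ and of completely regular growth.
\end{theorem}

The second theorem supplies functions of irregular growth to which the first applies. In~\cite{Bergweiler} the radii $r_k$ are required to grow sufficiently fast; we give an explicit rate.

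\begin{theorem}\label{thm2}
Let $0<\sigma<1$. Suppose that $0<r_1<r_2<\cdots$, that $r_k\to\infty$ and $\log r_{k+1}/\log r_k\to\infty$, and that $n_k\in\N$ with $n_k\sim r_k^\sigma$. Then
\[
f(z)=\prod_{k=1}^\infty\left(1-\left(\frac{z}{r_k}\right)^{n_k}\right)
\]
is a canonical product of genus $0$, order $\sigma$ and lower order $0$. Its zeros are simple and satisfy~\eqref{hyp}.
\end{theorem}

Together these theorems settle the question. But neither is needed for that purpose. If $f$ and $g$ are entire and $fg=e^z-1$, then $(fg)'-fg=1$, that is, $gf'+(g'-g)f=1$. Multiplying by $f''$ we obtain
\begin{equation}\label{identity}
f''-(gf'')\,f'+\bigl((g-g')f''\bigr)\,f=0.
\end{equation}
So every factor of $e^z-1$ solves an equation of the form~\eqref{eq0} with explicit coefficients, however irregularly its zeros are selected. This leads to the following example.

\begin{theorem}\label{thm3}
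Put $N_k=2^{k!}$, and let $S$ be the set of integers $n$ such that $N_k<n\le 2N_k$ for some $k\geq 1$. Then
\[
f(z)=\prod_{n\in S}\left(1+\frac{z^2}{4\pi^2n^2}\right)
\]
has order $1$ and lower order $0$, and both conclusions of Theorem~\ref{thm1} hold for $f$ with $\sigma=1$.
\end{theorem}

We keep two ideas from the earlier work. One is Gol'dberg's, to determine $A_0$ by interpolation at the zeros of $f$. The other is Bergweiler's, to pass from~\eqref{eq0} to~\eqref{eq1} by adding $Hf$ and $-Hf'$ to the coefficients, with $H$ large and regular.

In~\cite{Bergweiler} the growth of $A_0$ is controlled by Nevanlinna theory, through a theorem on the proximity function of a series of partial fractions~\cite[Chapter~5, Theorem~6.1]{GO}. We replace this by a termwise application of the maximum principle. The existence of $H$ and the regularity of $Hf$ and $Hf'$ are taken there from the Levin--Pfluger theory, which our proofs do not require. Finally, we verify~\eqref{hyp} in Theorem~\ref{thm2} by the product rule at the zero itself, with no need for asymptotics of $f'$ on a surrounding disk or for Cauchy's formula.

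The interpolation series that we use is of classical Lagrange type. A version with variable exponents was applied to~\eqref{eq0} by Gundersen, Heittokangas and Wen~\cite{GHW}. The link between interpolation and identities such as $gf'+(g'-g)f=1$ is also well known; see~\cite{BT}.

\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}

Call a set \emph{thin} if it can be covered by disks whose radii have a finite sum. Finite unions of thin sets are thin, and thin sets may be disregarded in~\eqref{crg}. For all large $r$, a thin set misses some circle $|z|=R$ with $r\le R\le 2r$. By the maximum principle, the order of an entire function can therefore be read off from its growth outside a thin set.

Besides the basic properties of the order and of canonical products, we use only the classical minimum modulus estimate that accompanies Hadamard's factorization theorem~\cite[\S\S~8.24 and 8.71]{Titchmarsh}.

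\begin{lemma}\label{lem1}
If $F\not\equiv0$ is entire and of order less than $s$, then $\log|F(z)|=o(|z|^s)$ as $z\to\infty$ outside a thin set.
\end{lemma}

The thin set here consists of the disks $|z-\xi|\le|\xi|^{-s}$ about the zeros $\xi\ne0$ of~$F$.

\begin{lemma}\label{lem2}
Let $f$ be a nonconstant solution of~\eqref{eq0}, where $f$, $A_0$ and $B_0$ are entire and of order less than $\rho$. Then $f$ satisfies~\eqref{eq1} with entire functions $A$ and $B$ of order $\rho$ and of completely regular growth.
\end{lemma}

\begin{proof}
Put $a=2/\rho$, $w_k=(z/k^a)^k$ and $H(z)=\prod_{k\ge1}(1-w_k)$. The disks of radius $k^{-3}$ about the $k$ zeros of $1-w_k$, for $k\in\N$, form a thin set. Let $z$ lie outside it, with $|z|=t^a$ large, so that $|w_k|=(t/k)^{ak}$.

For $k\le t-1$ we have $|w_k|\ge2^a$, and so $\log|1-w_k|=ak\log(t/k)+O(1)$. For $k\ge t+1$ we have $|w_k|\le e^{-a(k-t)}$, so these factors contribute $O(1)$ to $\log|H|$ in total. For the at most two remaining $k$, the polynomial $1-w_k$ is a product of $k$ factors $1-z/\xi$, each of modulus between $k^{-3-a}$ and $3$. Hence
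\[
\log|H(z)|=a\sum_{k\le t-1}k\log\frac tk+O(t\log t)\sim at^2\int_0^1x\log\frac1x\,dx=\frac{|z|^\rho}{2\rho}.
\]

Now $A=A_0+Hf$ and $B=B_0-Hf'$ satisfy~\eqref{eq1}. By Lemma~\ref{lem1}, both $\log|Hf|$ and $\log|Hf'|$ are asymptotic to $|z|^\rho/(2\rho)$ outside a thin set. Since $\log^+|A_0|$ and $\log^+|B_0|$ are $o(|z|^\rho)$, the same asymptotic formula holds for $\log|A|$ and $\log|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix an integer $p>\sigma$, so that $\sum_k|z_k|^{-p}<\infty$, and set
\[
A_0(z)=-\sum_k\frac{f''(z_k)}{f'(z_k)^2}\left(\frac{z}{z_k}\right)^{p}\frac{f(z)}{z-z_k}.
\]
We have $|f(z)/(z-z_k)|\le M(|z|+2,f)$. This is clear for $|z-z_k|\ge1$, and for $|z-z_k|<1$ it follows from the maximum principle in the disk of radius $1$ about~$z_k$. So the series converges locally uniformly, and
\[
|A_0(z)|\le C\,|z|^p\,M(|z|+2,f)\sum_k|z_k|^{-p}.
\]
Thus $A_0$ is entire and of order at most $\sigma$. As $A_0(z_k)=-f''(z_k)/f'(z_k)$, the function $B_0=-(f''+A_0f')/f$ is entire as well. Its order is at most $\sigma$, by Lemma~\ref{lem1} applied to $f$ with any $s>\sigma$. This gives~\eqref{eq0}, and Lemma~\ref{lem2} gives~\eqref{eq1}.
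\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Both $r_{k+1}/r_k$ and $n_{k+1}/n_k$ tend to $\infty$. Hence
\[
\sum_{j\le k}n_j=O(n_k)\quad\text{and}\quad\sum_{j}n_j2^{-n_j}<\infty,
\]
and $\sum_k n_kr_k^{-s}$ converges precisely when $s>\sigma$. So $f$ is a canonical product of genus $0$ and order $\sigma$, and its zeros are evidently simple. For $r=r_{k+1}/2$ we have
\[
\log M(r,f)\le\sum_{j\le k}n_j\log\left(1+\frac r{r_1}\right)+\sum_{j>k}2^{-n_j}=O(n_k\log r).
\]
Since $\log n_k=o(\log r)$, the lower order is $0$.

It suffices to check~\eqref{hyp} for the zeros $\xi$ with $|\xi|=r_k$ and $k$ large. Write $f(z)=(1-(z/r_k)^{n_k})G(z)$ and $v_j=(\xi/r_j)^{n_j}$. Then $|v_j|\ge2$ for $j<k$, and $|v_j|\le2^{-n_j}$ for $j>k$. Therefore
\[
|G(\xi)|\ge\prod_{j>k}(1-2^{-n_j})\ge\frac12
\quad\text{and}\quad
\left|\frac{\xi G'(\xi)}{G(\xi)}\right|\le\sum_{j\ne k}\frac{n_j|v_j|}{|1-v_j|}=O(n_k).
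\]
The product rule now yields
\[
\frac{f''(\xi)}{f'(\xi)^2}=-\frac{1}{n_kG(\xi)}\left(n_k-1+2\,\frac{\xi G'(\xi)}{G(\xi)}\right)=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Euler's product for $\sinh(z/2)$ gives $fg=e^z-1$, where
\[
g(z)=ze^{z/2}\prod_{n\in\N\setminus S}\left(1+\frac{z^2}{4\pi^2n^2}\right).
\]
It also shows that $f$ and $g$ have order at most $1$. So~\eqref{identity} is an equation~\eqref{eq0} with coefficients of order at most $1$, and Lemma~\ref{lem2} applies for every $\rho>1$.

Since $\sum_{n\in S}1/n=\infty$, the order of $f$ equals $1$. For $r=\sqrt{N_{k+1}}$ we have
\[
\log M(r,f)\le 2N_k\log(1+r^2)+\sum_{n>N_{k+1}}\frac{r^2}{n^2}\le 2r^{2/(k+1)}\log(1+r^2)+1,
\]
so the lower order of $f$ is $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
C.~A. Berenstein and B.~A. Taylor, A new look at interpolation theory for entire functions of one variable. Adv. Math. 33 (1979), 109--143.

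\bibitem{Bergweiler}
W. Bergweiler, A question of Gol'dberg and Ostrovskii concerning linear differential equations with coefficients of completely regular growth. Proc. Amer. Math. Soc. 151 (2023), 2097--2101; arXiv:2206.08650.

\bibitem{GO}
A.~A. Goldberg and I.~V. Ostrovskii, Value distribution of meromorphic functions. Transl. Math. Monogr. 236, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{GHW}
G.~G. Gundersen, J. Heittokangas and Z.-T. Wen, Deficient values of solutions of linear differential equations. arXiv:1908.00217.

\bibitem{Havin}
V.~P. Havin and N.~K. Nikolski (eds.), Linear and complex analysis. Problem book 3, Part II. Lecture Notes in Math. 1574, Springer, Berlin, 1994.

\bibitem{Levin}
B.~Ya. Levin, Distribution of zeros of entire functions. Revised edition, Transl. Math. Monogr. 5, Amer. Math. Soc., Providence, RI, 1980.

\bibitem{Li}
X.-Y. Li, Completely regular growth solutions to linear differential equations with exponential polynomials coefficients. arXiv:2409.14492.

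\bibitem{Petrenko}
V.~P. Petrenko, Entire curves (Russian). Vishcha Shkola, Kharkov, 1984.

\bibitem{Steinmetz}
N. Steinmetz, Exceptional values of solutions of linear differential equations. Math. Z. 201 (1989), 317--326.

\bibitem{Titchmarsh}
E.~C. Titchmarsh, The theory of functions. Second edition, Oxford University Press, Oxford, 1939.

\bibitem{XLL}
X. Xiang, J. Long and M. Li, Completely regular growth of transcendental entire solutions to linear difference equations with polynomial coefficients. arXiv:2611.16865.

\end{thebibliography}

\end{document}
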